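\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Oscillating singular integrals below the homogeneous dimension]{Oscillating singular integrals on graded Lie groups below the homogeneous dimension}
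\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona and Ruzhansky proved a weak $(1,1)$ theorem for kernels on a graded Lie group that satisfy Fefferman's condition with parameter $\theta$ and whose Fourier transform decays to order $Q\theta/2$, where $Q$ is the homogeneous dimension. They asked whether $Q$ can be replaced by some $N<Q$. We show that this is possible exactly when the group lies outside an explicit class of groups of step at most two. In particular it is possible on every stratified group of step at least three. On a M\'etivier group of topological dimension $n$ the weak $(1,1)$ estimate holds if and only if $N>\max\{n,Q/(1+\theta)\}$. The value $N=n$ is insufficient for this estimate on every non-abelian graded group.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

\subsection{Outline}
Let $G$ be a graded Lie group of topological dimension $n$ and homogeneous dimension $Q$. In \cite{CR}, Cardona and Ruzhansky carried Fefferman's weak $(1,1)$ theorem for oscillating singular integrals over to $G$. Their Fourier condition involves $Q$, and they posed the problem of replacing $Q$ by $n$, or at least by some $N<Q$. They point out that the problem is open already for stratified groups.

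We decide both questions about the weak $(1,1)$ estimate on every graded group. Outside an explicit exceptional class, we prove their theorem with some $N<Q$, with no condition on the support and with a stronger conclusion. Inside that class, $Q$ cannot be lowered. On M\'etivier groups, which include the groups of Heisenberg type, we find the exact range of $N$.

\subsection{Historical aspects}
H\"ormander \cite{Ho} showed that an $L^2$-bounded convolution operator on $\mathbb{R}^n$ is of weak type $(1,1)$ if the integrals $\int_{|x|\ge2|y|}|K(x-y)-K(x)|\,dx$ are bounded. For compactly supported kernels, Fefferman \cite{F} allowed the smaller region $|x|\ge 2|y|^{1-\theta}$, at the price of the decay $\widehat K(\xi)=O(|\xi|^{-n\theta/2})$. The Hardy space estimate is due to Fefferman and Stein \cite{FS}. Slower decay was studied by Sj\"olin \cite{Sj} and, on graded groups, in \cite{CR2}. In those two works the conclusion is weakened by a loss of derivatives or a smaller range of $p$.

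Dimensions below $Q$ are familiar for \emph{spectral} multipliers of sub-Laplacians. The smoothness threshold $Q/2$ of Christ \cite{Ch} and of Mauceri and Meda \cite{MaMe} was lowered to $n/2$ by M\"uller and Stein \cite{MS} on Heisenberg groups and by Hebisch \cite{H} on groups of Heisenberg type. Martini and M\"uller \cite{MM} showed that $Q/2$ is never optimal in step two, and asked about higher step. There, improvements are known on particular groups \cite{HZ,M,HY}. Oscillating spectral multipliers are treated by Ciatti and Wright \cite{CW} and, with the dimension $n$ on groups of Heisenberg type, by Bramati, Ciatti, Green and Wright \cite{BCGW}. These results concern spectral multipliers and do not cover the general kernels of \cite{CR}, for which the answer turns out to be different.

\subsection{The main results}
We use the following notation.
\begin{itemize}
\item $\g=\g_1\oplus\dots\oplus\g_s$ is the Lie algebra of $G$, with $\g_s\ne0$. Other layers may vanish. The weights are the integers $\nu_1\le\dots\le\nu_n=s$.
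\item $\RR$ is any positive Rockland operator, of homogeneous degree $\nu$.
\item $T=T_K$ is the operator $f\mapsto f*K$, where $K\in\mathscr S'(G)$ is locally integrable away from $e$.
\item $0<\theta<1$, $N>0$ and $\beta=N\theta/2$.
\end{itemize}
Let $\KK_{\theta,N}$ be the class of kernels for which both of the following are finite:
\begin{align}
\|K\|_{(\beta)}&:=\sup_{\pi\in\widehat G}\|(1+\pi(\RR))^{\frac\beta\nu}\widehat K(\pi)\|_{\rm op}+\sup_{\pi\in\widehat G}\|\widehat K(\pi)(1+\pi(\RR))^{\frac\beta\nu}\|_{\rm op},\label{eq:F}\\
[K]_\theta&:=\sup_{R>0}\,\sup_{|y|<R}\int_{|x|\ge2\max\{R,R^{1-\theta}\}}|K(y^{-1}x)-K(x)|\,dx.\label{eq:H}
\end{align}
If $K$ has compact support, the terms with $R\ge1$ in \eqref{eq:H} are automatically bounded. So the main theorem of \cite{CR} says that $T$ is of weak type $(1,1)$ when $K\in\KK_{\theta,Q}$ has support of diameter less than one. We write $\KK^0_{\theta,N}$ for the kernels in $\KK_{\theta,N}$ supported in $\{|x|\le1/4\}$.

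\begin{definition}
We call $G$ \emph{exceptional} if
\begin{itemize}
\item[(E1)] $[\g_i,\g_j]=0$ whenever $i\ne j$, and
\item[(E2)] the union of those stabilisers $\g_\xi=\{x\in\g:\xi([x,\g])=0\}$, $\xi\in\g^*$, which have minimal dimension has positive measure in $\g$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:main}
Let $G$ be a graded Lie group.
\begin{itemize}
\item[(a)] Suppose that $G$ is not exceptional. There is $d\in(0,Q)$, independent of $\theta$, such that if
\begin{equation}\label{eq:Nd}
N>\Big(\frac{1-\theta}{Q}+\frac{\theta}{d}\Big)^{-1},
\end{equation}
then every $K\in\KK_{\theta,N}$ satisfies the classical H\"ormander condition
\begin{equation}\label{eq:classical}
\sup_{R>0}\sup_{|y|<R}\int_{|x|\ge3R}|K(y^{-1}x)-K(x)|\,dx<\infty .
\end{equation}
Hence $T$ is of weak type $(1,1)$ and maps $H^1(G)$ into $L^1(G)$. The right-hand side of \eqref{eq:Nd} is strictly less than $Q$.
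\item[(b)] Suppose that $G$ is exceptional and $N<Q$. Then there are $K\in\KK^0_{\theta,N}$ and $p\in(1,2)$ such that $T$ is unbounded on $L^p(G)$. In particular $T$ is neither of weak type $(1,1)$ nor bounded from $H^1$ to $L^1$.
\end{itemize}
\end{theorem}

The next theorem limits how far $Q$ can be lowered. Put
\[
Q_j=\sum_{i=1}^n\min\{\nu_i,j\},\qquad N_*=\max_{1\le j\le s}\frac{Q_j}{1+(j-1)\theta}.
\]
Since $Q_1=n$, we have $N_*\ge n$.

\begin{theorem}\label{th:lower}
Let $G$ be a non-abelian graded Lie group. For some $K\in\KK^0_{\theta,N_*}$ the operator $T$ is not of weak type $(1,1)$. If $N<N_*$, then for some $K\in\KK^0_{\theta,N}$ and $p\in(1,2)$ it is unbounded on $L^p(G)$.
\end{theorem}

A \emph{M\'etivier group} is a stratified group of step two on which the form $\tau([\cdot,\cdot])$ on $\g_1$ is non-degenerate for every non-zero $\tau\in\g_2^*$. Write $d_i=\dim\g_i$. On these groups the bound $N_*$ is exact.

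\begin{theorem}\label{th:met}
Let $G$ be a M\'etivier group, so that $N_*=\max\{n,Q/(1+\theta)\}$.
\begin{itemize}
\item[(a)] $T$ is of weak type $(1,1)$ for all $K\in\KK_{\theta,N}$ if and only if $N>N_*$.
\item[(b)] $T$ maps $H^1(G)$ into $L^1(G)$ for all $K\in\KK_{\theta,N}$ if and only if either $N>N_*$, or $N=N_*$ and $\theta\ne d_2/n$.
\end{itemize}
The same equivalences hold for $\KK^0_{\theta,N}$.
\end{theorem}

The key estimate behind Theorem \ref{th:main} also bears on the question of Martini and M\"uller. We treat H\"older norms only, and not their $L^2$-Sobolev formulation.

\begin{corollary}\label{cor:mult}
Let $\mathcal L$ be a homogeneous sub-Laplacian on a stratified group of step at least three, and let $0\ne\chi\in C_c^\infty(0,\infty)$. There is $\sigma<Q/2$ such that $m(\sqrt{\mathcal L})$ is of weak type $(1,1)$ whenever $\sup_{t>0}\|m(t\,\cdot)\chi\|_{C^\sigma}<\infty$.
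\end{corollary}

Some comments are in order.

\begin{remark}[Examples]
A stratified group of step at least three violates (E1). A stratified group of step two on which some form $\tau([\cdot,\cdot])$ is non-degenerate violates (E2), because its minimal stabilisers all equal $\g_2$. Abelian groups are exceptional. So is the free step-two group on an odd number of generators: its forms of maximal rank have one-dimensional radicals, and every line of $\g_1$ occurs. On free step-two groups the answer therefore depends on the parity of the number of generators.
\end{remark}

\begin{remark}
On the three-dimensional Heisenberg group, \cite{CR} requires $N=4$. The exact condition is $N>\max\{3,4/(1+\theta)\}$.
\end{remark}

\begin{remark}
The gain comes from using both terms of \eqref{eq:F} together. With the second term alone, $Q$ cannot be lowered on any graded group; see Remark \ref{rem:onesided}.
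\end{remark}

\begin{remark}[Origin of the ideas]
Obtaining weights from the difference of left- and right-invariant vector fields is the method of Hebisch, Zienkiewicz and Martini \cite{H,HZ,M}. We apply it to arbitrary operators localised in frequency on both sides, and combine it with the argument of Duflo and Vergne \cite{DV} on generic stabilisers. Ciatti and Wright \cite{CW} observed, for spectral multipliers in step two, that a gain in dimension reduces the critical oscillating multipliers to the classical theory; Theorem \ref{th:main}(a) is in the same spirit. Rudin--Shapiro measures were used for counterexamples on general groups by Cowling and Fournier \cite{CF}.
\end{remark}

\subsection{Open problems}
Our proof gives no useful value of $d$, and we do not settle the following.

\begin{problem}
Find the infimum of the admissible $N$ when $G$ is neither exceptional nor M\'etivier. It lies between $N_*$ and the right-hand side of \eqref{eq:Nd}.
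\end{problem}

\section{Fourier analysis on graded groups}

We follow \cite{FR}. Constants implicit in $\lesssim$ may depend on $G$, $\RR$, $\theta$ and $N$, and in Section \ref{sec:pos} also on \eqref{eq:F} and \eqref{eq:H}. Operator norms without a subscript are taken on $L^2(G)$.

\subsection{Graded Lie groups}
We identify $G$ with $\g$ by the exponential map and fix a basis $X_1,\dots,X_n$ with $X_i\in\g_{\nu_i}$. We fix a symmetric homogeneous norm satisfying the triangle inequality \cite{HS}, and put $B(R)=\{|x|<R\}$. The value of the constant $2$ in \eqref{eq:H} plays no role below, so the choice of norm is immaterial. Dilates are written $f_t(x)=t^{-Q}f(t^{-1}\cdot x)$. The space $H^1(G)$ is the atomic Hardy space.

An element $Y\in\g$ is regarded as a left-invariant vector field, and $\tilde Y$ is the corresponding right-invariant field. They are related by
\begin{equation}\label{eq:Ad}
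\tilde YF(x)=\big((\Ad_{x^{-1}}Y)F\big)(x).
\end{equation}

\subsection{The Fourier transform in central variables}
Let $\cc$ be a central graded subspace of $\g$. Using a graded complement, write $x=(z,u)$ with $u\in\cc$, and set
\[
f^\tau(z)=\int_\cc f(z,u)e^{-i\tau(u)}\,du,\qquad\tau\in\cc^*.
\]
A field $Y\in\cc$ acts on $f^\tau$ as multiplication by $i\tau(Y)$. For bounded $m$, let $m(U)$ be the operator that multiplies $f^\tau$ by $m(\tau)$. It commutes with left-invariant operators and with multiplication by functions of $z$. If the $S_j$ are left-invariant, then
\begin{equation}\label{eq:orth}
\Big\|\sum_jm_j(U)S_j\Big\|\le\sup_\tau\sum_j|m_j(\tau)|\cdot\sup_j\|S_j\|.
\end{equation}
Indeed $|\langle m_j(U)S_jf,g\rangle|\le\|S_j\|\,\||m_j|^{1/2}(U)f\|_2\,\||m_j|^{1/2}(U)g\|_2$, and we apply Cauchy--Schwarz to the sum.

\subsection{Rockland operators and band-limited kernels}
The suprema in \eqref{eq:F} are essential suprema for the Plancherel measure, so
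\[
\|K\|_{(\beta)}=\|(1+\RR)^{\beta/\nu}T\|+\|T(1+\RR)^{\beta/\nu}\|.
\]
Fix $\Phi\in C_c^\infty(\mathbb R)$ with $0\le\Phi\le1$, $\Phi=1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$. Put $E_\mu=\Phi(\mu^{-\nu}\RR)$, so that $E_{2\mu}E_\mu=E_\mu$. By Hulanicki's theorem \cite[Section 4.5]{FR}, the kernel $\varphi$ of $E_2$ is a Schwartz function. The kernel of $E_{2\mu}$ is $\varphi_{1/\mu}$.

A bounded left-invariant operator $S$ is \emph{$\mu$-band-limited} if $S=E_{2\mu}SE_{2\mu}$. Its kernel is then $F=S\varphi_{1/\mu}=\varphi_{1/\mu}*F*\varphi_{1/\mu}$. Invariant derivatives of $F$ fall on the two outer factors. Hence, if $D$ is a product of fields $X_i$ and $\tilde X_i$ of total weight $m\ge0$,
\begin{equation}\label{eq:bern}
\|DF\|_2\lesssim\mu^{m+Q/2}\|S\|,\qquad\|T_{DF}\|\lesssim\mu^m\|S\|.
\end{equation}

Let $K\in\KK_{\theta,N}$. Put $T_1=E_1TE_1$ and, for $\mu=2,4,8,\dots$,
\[
T_\mu=E_\mu TE_\mu-E_{\mu/2}TE_{\mu/2}=(E_\mu-E_{\mu/2})TE_\mu+E_{\mu/2}T(E_\mu-E_{\mu/2}).
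\]
Each $T_\mu$ is $\mu$-band-limited, and we denote its kernel by $K_\mu$. Using both terms of \eqref{eq:F}, we get
\begin{equation}\label{eq:dyadic}
T=\sum_\mu T_\mu\ \text{ strongly on }L^2,\qquad\|T_\mu\|\lesssim\mu^{-\beta}.
\end{equation}

\section{Proof of the boundedness results}\label{sec:pos}

\subsection{Part 1: Reduction to a local estimate}
An \emph{$R$-bump} is a function $f$ supported in $B(R)$ with $\|f\|_2\le R^{-Q/2}$. For $0<\gamma<1$ consider the estimate
\begin{equation}\label{eq:local}
\|Tf\|_{L^1(B(4R^\gamma))}\lesssim1\quad\text{for all $R$-bumps $f$ and all }0<R<1.
\end{equation}

\begin{lemma}\label{lem:red}
Let $T$ be bounded on $L^2$ and $[K]_\theta<\infty$.
\begin{itemize}
\item[(i)] If \eqref{eq:local} holds with $\gamma=1-\theta$, then $T$ maps $H^1$ into $L^1$.
\item[(ii)] If \eqref{eq:local} holds with some $\gamma<1-\theta$, then moreover \eqref{eq:classical} holds and $T$ is of weak type $(1,1)$.
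\end{itemize}
\end{lemma}

\begin{proof}
(i) We argue as in \cite{FS}. By left invariance and \cite{MSV}, it suffices to bound $\|Tf\|_1$ for an $R$-bump $f$ of mean zero. The integral over $|x|\ge2\max\{R,R^{1-\theta}\}$ is at most $[K]_\theta\|f\|_1$. The remaining part is bounded by \eqref{eq:local} if $R<1$, and by Cauchy--Schwarz if $R\ge1$.

(ii) For $R<1$ let $f=|B(R)|^{-1}1_{B(R)}$. Averaging \eqref{eq:H} in $y$ gives $\int_{|x|\ge2R^{1-\theta}}|K-Tf|\le[K]_\theta$. Together with \eqref{eq:local} this yields
\[
\int_{2t\le|x|<4t^c}|K|\lesssim1\qquad(0<t<1),\qquad c=\frac{\gamma}{1-\theta}<1 .
\]
Choose $m$ with $c^m\le1-\theta$, and use this for $t=R,R^c,\dots,R^{c^{m-1}}$. We obtain
\[
\int_{2R\le|x|<4R^{1-\theta}}|K|\lesssim1 .
\]
If $|y|<R<1$ and $3R\le|x|<2R^{1-\theta}$, then both $x$ and $y^{-1}x$ lie in this annulus. All other contributions to \eqref{eq:classical} are bounded by $[K]_\theta$. The weak type follows from the theorem of Coifman and Weiss \cite{CoW} on $L^2$-bounded operators satisfying H\"ormander's condition.
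\end{proof}

We shall use two elementary bounds. For an $R$-bump $f$ and $\ell\ge R$, Minkowski's inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:two}
\|T_\mu f\|_{L^1(B(\ell))}\lesssim\min\big\{\|K_\mu\|_{L^1(B(2\ell))},\ \mu^{-\beta}(\ell/R)^{Q/2}\big\}.
\end{equation}

\subsection{Part 2: Polynomial relations on non-exceptional groups}
In this part $x_k$ denotes the component of $x$ in $\g_k$, and $\g'=[\g,\g]$. Let $w$ be the largest value of $i+j$ with $i\ne j$ and $[\g_i,\g_j]\ne0$. If (E1) holds, let $w=0$.

We first observe that
\begin{equation}\label{eq:double}
[a,[b,c]]=0\quad\text{if $a,b,c$ are homogeneous of total weight greater than $w$.}
\end{equation}
If $a$ and $[b,c]$ have different weights, this is the definition of $w$. Otherwise write $[a,[b,c]]=[[a,b],c]+[b,[a,c]]$. In each outer bracket on the right the two entries have different weights, so both terms vanish.

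It follows that
\[
\cc=\g'\cap\bigoplus_{m\ge w}\g_m
\]
is central. We use the coordinates $(z,u)$ associated with $\cc$.

\begin{lemma}\label{lem:alg}
Let $G$ be non-exceptional. There are non-zero polynomials $q(z)$ and $P(\tau)$, and finitely many polynomials $p_a(z,\tau)$, with $p_a$ homogeneous of degree $n_a\ge1$ in $z$ for the group dilations, such that:
\begin{itemize}
\item[(i)] $q(z)P(\tau)=0$ at every real common zero of the $p_a$;
\item[(ii)] let $F$ be smooth with $F,X_iF,\tilde X_iF\in L^2$, and put $\mathcal E=\sum_i(|(X_iF)^\tau|+|(\tilde X_iF)^\tau|)$. Then for $M\ge1$, $|z|\le C_0M$ and $|\tau|\le C_0$, almost everywhere,
\[
|p_a(z,\tau)F^\tau(z)|\lesssim_{C_0}M^{n_a-1}\mathcal E(z,\tau).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y\in\g_k$. By \eqref{eq:double} and the definition of $w$,
\begin{equation}\label{eq:expand}
\Ad_{x^{-1}}Y=Y+\sum_{k<m\le w}b_m(x,Y)-1_{\{2k>w\}}[x_k,Y].
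\end{equation}
Here $b_m(x,Y)\in\g'\cap\g_m$ is linear in $Y$, depends only on $z$, and is homogeneous of degree $m-k$. The vectors $b_w(x,Y)$ and, for $2k>w$, $[x_k,Y]$ belong to $\cc$.

For $\tau\in\cc^*$ define $\kk(\tau)=\bigoplus_k\kk_k(\tau)$ by
\[
\kk_k(\tau)=\g_k\quad(2k\le w),\qquad\kk_k(\tau)=\{Y\in\g_k:\tau([\g_k,Y])=0\}\quad(2k>w).
\]
By \eqref{eq:double}, $\kk(\tau)$ contains $\g'$, so it is an ideal. By Cramer's rule there are polynomial maps $\tau\mapsto Y_{k,b}(\tau)\in\kk_k(\tau)$ and a non-zero polynomial $P_1$ with this property: where $P_1(\tau)\ne0$, the space $\kk_k(\tau)$ has minimal dimension and the $Y_{k,b}(\tau)$ form a basis of it. As the $p_a$ we take
\begin{itemize}
\item[(R1)] $\tau([x_k,Y])$, for $2k>w$ and $Y$ in a basis of $\g_k$, of degree $k$;
\item[(R2)] $\tau(b_w(x,Y_{k,b}(\tau)))$, for $k<w$, of degree $w-k$.
\end{itemize}

\emph{Proof of} (ii). Insert \eqref{eq:expand} in \eqref{eq:Ad} and take the Fourier transform in $u$. For (R1), solve the resulting identity for $\tau([x_k,Y])F^\tau$. The remaining terms are bounded by $\mathcal E$ times coefficients of degree at most $\max\{0,w-k\}\le k-1$.

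For (R2), note that the identity is linear in $Y$, so we may substitute $Y=Y_{k,b}(\tau)$. The last term of \eqref{eq:expand} then contributes nothing, because $Y\in\kk_k(\tau)$. Solving for $\tau(b_w(x,Y))F^\tau$ leaves coefficients of degree at most $w-k-1$.

\emph{Proof of} (i) \emph{when $w=0$.} The polynomials (R1) vanish exactly when $x\in\kk(\tau)$. Here $\kk(\tau)$ is the stabiliser of any extension of $\tau$ to $\g$. Since (E2) fails, the union of the stabilisers of minimal dimension is a null set. It is semi-algebraic and invariant under translation by $\cc$, so it lies in the zero set of a non-zero polynomial $q(z)$. Take $P=P_1$.

\emph{Proof of} (i) \emph{when $w>0$.} Consider the skew form $\omega_\tau(a,b)=\tau([a,b]_w)$ on $\kk(\tau)$. Its matrix in the vectors $Y_{k,b}(\tau)$ is polynomial in $\tau$. So there is a non-zero multiple $P$ of $P_1$ such that $\omega_\tau$ has constant rank on $\{P\ne0\}$.

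Let $(x,\tau)$ be a common zero of the $p_a$ with $P(\tau)\ne0$. By (R1), $x\in\kk(\tau)$. By (R2), $\tau$ annihilates the weight $w$ component of $(e^{-\ad x}-1)Y$ for every $Y\in\kk(\tau)$. Now $e^{-\ad x}-1$ is $\ad x$ composed with an invertible map of $\kk(\tau)$. Therefore $x$ lies in the radical $\mathfrak r$ of $\omega_\tau$. This radical is graded, so every $x_i$ lies in $\mathfrak r$.

We claim that $[a,b]_w=0$ for all $a,b\in\mathfrak r$; the argument is that of \cite{DV}. Suppose not. Choose $\sigma\in\cc^*$, vanishing in weights above $w$, with $\sigma([a,b]_w)\ne0$. Then $\kk(\tau+t\sigma)=\kk(\tau)$. Let $\mathfrak w$ be a complement of $\mathfrak r$ in $\kk(\tau)$. On $\mathfrak w\oplus\operatorname{span}\{a,b\}$ the form $\omega_{\tau+t\sigma}$ has determinant
\[
t^2\sigma([a,b]_w)^2\det(\omega_\tau|_{\mathfrak w})+O(t^3).
\]
So its rank exceeds that of $\omega_\tau$ for small $t\ne0$. This contradicts the constancy of the rank, and proves the claim.

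Finally choose $i\ne j$ with $i+j=w$ and $[\g_i,\g_j]\ne0$. The claim gives $[x_i,x_j]=0$. Since $i\ne j$, some coordinate $q(z)$ of $[x_i,x_j]$ is a non-zero polynomial.
\end{proof}

\subsection{Part 3: The gain for band-limited kernels}
Cauchy--Schwarz and \eqref{eq:bern} give the following estimate with $d=Q$. The point is the strict inequality.

\begin{proposition}\label{prop:gain}
Let $G$ be non-exceptional. There is $d\in(0,Q)$ such that the kernel $F$ of every $\mu$-band-limited operator $S$ satisfies
\[
\|F\|_{L^1(B(\ell))}\lesssim(\mu\ell)^{d/2}\|S\|,\qquad\ell>0 .
\]
\end{proposition}

\begin{proof}
By dilation and the case $d=Q$, we may assume that $\mu=1$, $\|S\|=1$ and $\ell=M\ge1$.

For $Y\in\cc$ we have $Y^m\varphi=(YE_4)^m\varphi$, and $YE_4$ is bounded. Hence $\varphi^\tau=0$ outside some ball $|\tau|\le C_0$. The same holds for $F=S\varphi$. By \eqref{eq:bern} and Plancherel's theorem, the function $\mathcal E$ of Lemma \ref{lem:alg} has $L^2(dz\,d\tau)$ norm $\lesssim1$.

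We use the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $f,g$ are continuous semi-algebraic functions on a compact semi-algebraic set and $g$ vanishes wherever $f$ does, then $|g|^m\le C|f|$ for some $m$ and $C$. By Lemma \ref{lem:alg}(i), it gives $|q(z')P(\tau)|^m\lesssim\sum_a|p_a(z',\tau)|$ for $(z',\tau)$ in a fixed large box. Put $z'=M^{-1}\cdot z$. Then Lemma \ref{lem:alg}(ii) and homogeneity give
\begin{equation}\label{eq:loj}
|q(z')P(\tau)|^m\,|F^\tau(z)|\lesssim M^{-1}\mathcal E(z,\tau),\qquad|z|\lesssim M .
\end{equation}

There is $c>0$ such that, for $0<\eta\le1$, the sets $\{|q|<\eta\}$ and $\{|P|<\eta\}$ meet the relevant boxes in measure $O(\eta^{2c})$. Write $F=F_1+F_2$, where $F_1=1_{\{|P|<\eta\}}(U)F$. Since $S$ commutes with this multiplier and $\varphi$ is Schwartz,
\[
\|F_1\|_2\le\|1_{\{|P|<\eta\}}(U)\varphi\|_2\lesssim\eta^c .
\]
We also have $\|F_2\|_2\lesssim1$, and the part of $B(M)$ where $|q(z')|<\eta$ has measure $O(\eta^{2c}M^Q)$. On the rest of $B(M)$, the $L^2$ norm of $F_2$ is $O(M^{-1}\eta^{-2m})$, by \eqref{eq:loj} and Plancherel's theorem in $u$. Three applications of Cauchy--Schwarz give
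\[
\|F\|_{L^1(B(M))}\lesssim M^{Q/2}\big(\eta^c+M^{-1}\eta^{-2m}\big).
\]
Take $\eta=M^{-1/(4m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
The right-hand side of \eqref{eq:Nd} is less than $d/\theta$. So after decreasing $N$ we may assume that $2\beta<d$. Let $f$ be an $R$-bump and $\ell\ge R$. By \eqref{eq:dyadic}, \eqref{eq:two} and Proposition \ref{prop:gain},
\[
\|Tf\|_{L^1(B(\ell))}\lesssim\sum_\mu\mu^{-\beta}\min\big\{(\mu\ell)^{d/2},(\ell/R)^{Q/2}\big\}\lesssim\ell^{\beta}(\ell/R)^{Q/2-\beta Q/d}.
\]
For $\ell=4R^\gamma$ the right-hand side is a constant times a power of $R$. At $\gamma=1-\theta$ the exponent is
\[
\frac\theta2\Big(N\Big(1-\theta+\frac{\theta Q}{d}\Big)-Q\Big),
\]
which is positive by \eqref{eq:Nd}. It remains positive for some $\gamma<1-\theta$, and Lemma \ref{lem:red} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Take $\RR=\mathcal L$ and $d/2<\sigma<Q/2$. First let $m$ be even and supported in $[-1,1]$, with $\|m\|_{C^\sigma}\le1$. Write $m=\sum_{j\ge0}m_j$, where $m_j$ is even, $\widehat{m_j}$ is supported in $[-2^j,2^j]$ and $\|m_j\|_\infty\lesssim2^{-j\sigma}$. Then $m(\sqrt{\mathcal L})$ is the sum of the $1$-band-limited operators $E_1m_j(\sqrt{\mathcal L})E_1$. Their kernels are $F_j=m_j(\sqrt{\mathcal L})\varphi'$, where $\varphi'\in\mathscr S(G)$ is the kernel of $E_1^2$.

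By finite propagation speed \cite{Me}, $m_j(\sqrt{\mathcal L})$ enlarges supports by at most $C2^j$. On an annulus $|x|\approx2^i$ with $2^i\ge2C2^j$, only the tail of $\varphi'$ contributes to $F_j$. There the $L^1$ norm of $F_j$ is $O(2^{-iL})$ for every $L$, by $L^2$-boundedness and Cauchy--Schwarz. On $B(4C2^j)$ it is $O(2^{j(d/2-\sigma)})$, by Proposition \ref{prop:gain}.

Thus the kernel $F$ of $m(\sqrt{\mathcal L})$ satisfies $\int(1+|x|)^\varepsilon|F|\lesssim1$ for some $\varepsilon>0$. Since $F=\varphi*F$, it also satisfies $\|F(y^{-1}\cdot)-F\|_1\lesssim|y|$. A general multiplier is a sum of dyadic dilates of such pieces. The $k$-th piece contributes $O(\min\{2^kR,(2^kR)^{-\varepsilon}\})$ to \eqref{eq:classical}. This is summable, and \cite{CoW} applies.
\end{proof}

\subsection{Final Part: M\'etivier groups}
Let $G$ be a M\'etivier group and $\cc=\g_2$. Give $\g_1$ the inner product in which $X_1,\dots,X_{d_1}$ is orthonormal, and define $J_\tau$ by $\langle J_\tau z,z'\rangle=\tau([z,z'])$. Then $\|J_\tau^{-1}\|\lesssim|\tau|^{-1}$. For $z\ne0$ the map $\tau\mapsto J_\tau z$ is injective into $z^\perp$, so $d_2<d_1$. Put $W_h(z)=(1+|z|/h)^{d_1}$.

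\begin{lemma}\label{lem:weight}
If $S$ is $\mu$-band-limited and $g^\tau=0$ for $|\tau|<\mu/h$, then $\|W_hSg\|_2\lesssim\|S\|\,\|W_hg\|_2$.
\end{lemma}

\begin{proof}
Let $F$ be the kernel of $S$. By \eqref{eq:Ad}, $((X_j-\tilde X_j)F)^\tau=i(J_\tau z)_jF^\tau$ for $j\le d_1$. Inverting $J_\tau$ and iterating, we get
\[
1_{\{|\tau|\ge\mu/h\}}(U)\,z^\alpha F=\sum_{|\alpha'|=|\alpha|}m_{\alpha\alpha'}(U)(X-\tilde X)^{\alpha'}F,\qquad|m_{\alpha\alpha'}|\lesssim(h/\mu)^{|\alpha|}.
\]
By \eqref{eq:bern}, this is the kernel of an operator $S_\alpha$ of norm $\lesssim h^{|\alpha|}\|S\|$. The coordinate $z$ is additive on $G$, so
\[
z^\alpha Sg=\sum_{\alpha'\le\alpha}\binom{\alpha}{\alpha'}S_{\alpha'}(z^{\alpha-\alpha'}g).
\]
Divide by $h^{|\alpha|}$ and sum over $|\alpha|\le d_1$.
\end{proof}

\begin{lemma}\label{lem:met}
Suppose that $\|(1+|x|/R)^Qf\|_2\le R^{-Q/2}$, $\mu\ge1/R$ and $\ell\ge R$. Then
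\[
\|T_\mu f\|_{L^1(B(\ell))}\lesssim\mu^{-\beta}(\ell/R)^{Q/2}\min\{1,R^2\mu/\ell\}^{d_2/2}.
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives the bound with $1$ in place of the minimum. For the other bound, use $|f^\tau(z)|\le\int|f(z,u)|\,du$ and Cauchy--Schwarz in $u$ to get
\begin{equation}\label{eq:lowtau}
\|W_R\,1_{\{|\tau|\le\rho\}}(U)f\|_2\lesssim R^{-Q/2}(R^2\rho)^{d_2/2},\qquad\rho>0.
\end{equation}
Let $h_i=2^{-i}\ell$ for $0\le i\le I$, where $R\le h_I<2R$. Split $f=f_{\rm low}+f_0+\dots+f_I$ according to the size of $\tau$. The piece $f_{\rm low}$ has $|\tau|<\mu/\ell$, the piece $f_i$ has $\mu/h_i\le|\tau|<2\mu/h_i$ for $i<I$, and $f_I$ has $|\tau|\ge\mu/h_I$. Then
\[
\|W_{h_i}f_i\|_2\le\|W_Rf_i\|_2\lesssim R^{-Q/2}(R^2\mu/h_i)^{d_2/2}.
\]
For $i<I$ this is \eqref{eq:lowtau}. For $i=I$ it holds because $R^2\mu/h_I\ge1/2$. Since $\int_{B(\ell)}W_h^{-2}\lesssim h^{d_1}\ell^{2d_2}$, Lemma \ref{lem:weight} gives
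\[
\|T_\mu f_i\|_{L^1(B(\ell))}\lesssim\mu^{-\beta}h_i^{d_1/2}\ell^{d_2}R^{-Q/2}(R^2\mu/h_i)^{d_2/2}.
\]
As $d_1>d_2$, the sum over $i$ is dominated by the term $i=0$, which is the asserted bound. The piece $f_{\rm low}$ obeys the same bound, by \eqref{eq:lowtau} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:met}]
We may assume that $2\beta<n$ and $2\beta\ne d_2$. Indeed $N_*\theta<n$ always holds, and $N_*\theta=d_2$ only if $\theta=d_2/n$. When $N>N_*$ we are free to decrease $N$.

Apply Lemma \ref{lem:met} to $\varphi_{1/\mu}$, with $R=1/\mu$. This gives $\|K_\mu\|_{L^1(B(\ell))}\lesssim\mu^{-\beta}(\mu\ell)^{n/2}$ for $\mu\ell\ge1$. For $\mu\ell<1$ the same bound follows from \eqref{eq:bern}.

Now let $f$ be an $R$-bump and $\ell\ge R$. For $\mu<1/R$ use this kernel bound in \eqref{eq:two}, and for $\mu\ge1/R$ use Lemma \ref{lem:met}. The sums are geometric, and are dominated by the terms $\mu\approx1/R$ and $\mu\approx\ell/R^2$. Hence
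\[
\|Tf\|_{L^1(B(\ell))}\lesssim R^\beta(\ell/R)^{n/2}+(R^2/\ell)^\beta(\ell/R)^{Q/2}.
\]
For $\ell=4R^{1-\theta}$ the right-hand side is comparable to
\[
R^{\theta(N-n)/2}+R^{\theta(N(1+\theta)-Q)/2}.
\]
If $N=N_*$, both exponents are non-negative, and Lemma \ref{lem:red}(i) applies. If $N>N_*$, both are positive. Then \eqref{eq:local} holds for some $\gamma<1-\theta$, and Lemma \ref{lem:red}(ii) applies.
\end{proof}

\section{Proof of the optimality results}

\subsection{Part 1: Reduction to smooth kernels}
Fix $\psi\in C_c^\infty(B(1))$ with $\psi\ge0$ and $\int\psi=1$. The operator $f\mapsto f*\psi_t$, composed on either side with $(1+\RR)^{\beta/\nu}$, has norm $O(t^{-\beta})$ for $t\le1$. This is clear when $\beta/\nu$ is an integer, and follows in general by interpolation. So for a finite measure $k_0$ and $1\le\lambda\le\kappa$,
\begin{equation}\label{eq:sand}
\|\psi_{1/\lambda}*k_0*\psi_{1/\kappa}\|_{(\beta)}\lesssim\kappa^\beta\|T_{k_0}\|.
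\end{equation}
If $K=\psi_{1/\lambda}*K'$ is supported in $B(\ell)$ with $\ell\le1$, then
\begin{equation}\label{eq:shift}
\|K(y^{-1}\cdot)-K\|_1\lesssim\lambda|y|\,\|K'\|_1,\qquad[K]_\theta\lesssim\lambda\,\ell^{1/(1-\theta)}\|K'\|_1 .
\end{equation}
The first bound is the mean value inequality for $\psi$. The second follows because the integral in \eqref{eq:H} vanishes when $R^{1-\theta}\ge\ell$.

\begin{lemma}\label{lem:baire}
Let $(X,Y)$ be $(L^1,L^{1,\infty})$, $(H^1,L^1)$ or $(L^p,L^p)$. If $T_K$ is bounded from $X$ to $Y$ for every $K\in\KK^0_{\theta,N}$, then $\|T_K\|_{X\to Y}\lesssim\|K\|_{(\beta)}+[K]_\theta$ on $\KK^0_{\theta,N}$.
\end{lemma}

\begin{proof}
Comparing $K$ with $T(|B(R)|^{-1}1_{B(R)})$ as in Lemma \ref{lem:red} shows that $\|K\|_{(\beta)}+[K]_\theta$ controls $\int_{|x|\ge t}|K|$ for each $t>0$. By Fatou's lemma, $\KK^0_{\theta,N}$ is therefore complete in this norm. The sets
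\[
\mathcal F_m=\{K:\|T_Kf\|_Y\le m\|f\|_X\text{ for all }f\in X\cap L^2\}
\]
are closed, again by Fatou's lemma. By Baire's theorem some $\mathcal F_m$ has interior. Then $\mathcal F_m-\mathcal F_m\subset\mathcal F_{4m}$ is a neighbourhood of $0$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $0<\varepsilon<1$. Suppose that for arbitrarily large $\lambda$ there is $k=\psi_{1/\lambda}*k'$, supported in $B(C\lambda^{-(1-\theta)(1+\varepsilon)})$, with
\[
\|k\|_1\gtrsim1,\qquad\|k'\|_1\lesssim1,\qquad\|k\|_{(\beta)}\lesssim\lambda^{-\varepsilon}.
\]
Then there are $K\in\KK^0_{\theta,N}$ and $p\in(1,2)$ such that $T_K$ is unbounded on $L^p$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the kernels $K=\lambda^\varepsilon k$ are bounded in $\KK^0_{\theta,N}$. For $t=\lambda^{-2}$ the same estimate gives $\|\psi_t*K\|_1\gtrsim\lambda^\varepsilon$. This function is supported in $B(1)$, so $\|\psi_t*K\|_p\gtrsim\lambda^\varepsilon$. On the other hand $\|\psi_t\|_p\approx\lambda^{2Q/p'}$. Choose $p$ with $2Q/p'<\varepsilon$ and apply Lemma \ref{lem:baire}.
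\end{proof}

By interpolation with $L^2$, such an operator is neither of weak type $(1,1)$ nor bounded from $H^1$ to $L^1$.

\subsection{Part 2: Rudin--Shapiro kernels}
There are signs $\epsilon_m$ with $|\sum_{0\le m<L}\epsilon_me^{imt}|\le5\sqrt L$ for all $L$ and $t$ \cite{Ru}. Right translations are unitary, so the spectral theorem gives, for every $X\in\g$,
\begin{equation}\label{eq:RS}
\Big\|f*\sum_{0\le m<L}\epsilon_m\delta_{\exp(mX)}\Big\|_2\le5\sqrt L\,\|f\|_2 .
\end{equation}
In this part and the next, $x_i$ is the coordinate along $X_i$, and $\cc=\g_s$. Given $1\le\lambda\le\kappa$ and $1/\lambda\le r\le\ell\le1$, put
\[
h_i=\max\{\lambda^{-\nu_i},r^{\nu_i-1}/\kappa\},\qquad H_i=\begin{cases}r^{\nu_i},&\nu_i<s,\\ \ell^s,&\nu_i=s.\end{cases}
\]
Note that $h_i\le H_i$. Let $V=\prod_iH_i$ and $D=\prod_i(H_i/h_i)$.

\begin{lemma}\label{lem:block}
There are a constant $A$, independent of the parameters, and a function $k=\psi_{1/\lambda}*k^\circ*\zeta\in C_c^\infty(G)$ with these properties.
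\begin{itemize}
\item[(i)] $k$ and $k^\circ$ are supported in $\{|x_i|\le CH_i\ \forall i\}$ and bounded by $C/V$. Both have $L^1$ norm $1$.
\item[(ii)] $\|k\|_{(\beta)}\le\|\psi_{1/\lambda}*k^\circ\|_{(\beta)}\lesssim\kappa^\beta D^{-1/2}$.
\item[(iii)] $\zeta$ is a central measure of total variation $1$. It acts as $\Xi(h_nU)$, where $\Xi$ is a fixed Schwartz function with $\Xi(0)=0$.
\item[(iv)] If $\nu_1<s$ and $y=\exp(Ah_1X_1/2)$, then $k$ and $k(y^{-1}\cdot)$ have disjoint supports.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\BB(a)=\{|x_i|\le ah_i\ \forall i\}$. The function $h(j)=\max\{\lambda^{-j},r^{j-1}/\kappa\}$ satisfies $h(j)h(j')\le h(j+j')$. So the Campbell--Hausdorff formula gives $\BB(a)\BB(a)\subset\BB(C_a)$. Also $\BB(a)^{-1}=\BB(a)$ and $B(1/\lambda)\subset\BB(C)$.

For a large constant $A$ consider the points
\[
g=\exp(Am_1h_1X_1)\cdots\exp(Am_nh_nX_n),\qquad0\le m_i<L_i:=\lceil H_i/(Ah_i)\rceil .
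\]
Their number is $L=\prod_iL_i\approx_AD$. Their coordinates satisfy $|g_i|\le CH_i$, with $C$ independent of $A$. If $|b|<1/\kappa$, the component of weight $j$ of $gbg^{-1}$ is
\[
O\Big(\sum_{1\le j'\le j}\kappa^{-j'}r^{j-j'}\Big)=O(r^{j-1}/\kappa).
\]
Hence $gB(1/\kappa)\subset\BB(C)g$, again with $C$ independent of $A$.

Let $\eta=|\BB(1)|^{-1}1_{\BB(1)}$. Let $\zeta_0$ be a fixed smooth probability density on the unit cube of $\g_s$, rescaled to have size $h_n$. Define
\[
\sigma=\frac1L\sum_g\epsilon_{m_1}\cdots\epsilon_{m_n}\delta_g,\qquad k^\circ=\eta*\sigma*\psi_{1/\kappa},\qquad\zeta=\tfrac12\,\zeta_0*(\delta_e-\delta_{\exp(Ah_nX_n/2)}).
\]
Property (iii) is immediate. The measure $\sigma$ is a convolution of $n$ measures as in \eqref{eq:RS}, so $\|T_\sigma\|\lesssim D^{-1/2}$. Thus (ii) follows from \eqref{eq:sand}.

The function $k$ is a combination of $2L$ probability densities with coefficients $\pm1/(2L)$. Each density is bounded by $\|\eta\|_\infty\lesssim D/V$. Each is supported in a set $\BB(a)g$, where $a$ is independent of $A$ and $m_n$ may now be a half-integer.

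These sets are disjoint if $A$ is large. To see this, let $g\ne g'$, and let $j$ be the lowest weight at which their indices differ. Modulo the layers of weight above $j$, the layer $\g_j$ is central, so
\[
g'g^{-1}\equiv\exp\Big(A\sum_{\nu_i=j}(m_i'-m_i)h_iX_i\Big).
\]
Therefore $g'g^{-1}\notin\BB(A/4)$, whereas an intersection would force $g'g^{-1}\in\BB(C_a)$. The same reasoning applies to $k^\circ$, and (i) follows.

Finally, $x_1$ is additive on $G$, and on the support of $k$ it lies within $ah_1$ of $Ah_1\mathbb Z$. This gives (iv) when $A>4a$.
\end{proof}

\subsection{Part 3: The exponent $N_*$ and its endpoint}
\begin{proof}[Proof of Theorem \ref{th:lower}]
Choose $j$ attaining the maximum in $N_*$, and take $\kappa=\lambda(\lambda r)^{j-1}$ in Lemma \ref{lem:block}. Then $h_i=\lambda^{-\nu_i}(\lambda r)^{(\nu_i-j)_+}$, so $D=V\lambda^Q(\lambda r)^{Q_j-Q}$. Hence
\begin{equation}\label{eq:knorm}
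\|k\|_{(\beta)}^2\lesssim V^{-1}\lambda^{2\beta-Q}(\lambda r)^b,\qquad b=Q-Q_j+2\beta(j-1).
\end{equation}
Since $G$ is not abelian, $\nu_1<s$, and in particular $b>0$. For $r=\ell=\lambda^{-(1-\theta)}$, the right-hand side of \eqref{eq:knorm} equals
\begin{equation}\label{eq:base}
\lambda^{\theta(N(1+(j-1)\theta)-Q_j)}.
\end{equation}
If $N<N_*$, this exponent is negative. So Lemma \ref{lem:power} applies with $r=\ell=\lambda^{-(1-\theta)(1+\varepsilon)}$ and $\varepsilon$ small. This proves the second assertion.

Now let $N=N_*$, so that \eqref{eq:base} equals $1$. We add up many kernels of the same height but of different shapes. Let $Q''=s\dim\g_s$ and $Q'=Q-Q''>0$. For large $\Lambda$ and small $t>0$ take
\[
\lambda=\Lambda^{1-\gamma t},\qquad r=\Lambda^{-(1-\theta)-Q''t},\qquad\ell=\Lambda^{-(1-\theta)+Q't}.
\]
These values are admissible when $t$ is small, and $V=r^{Q'}\ell^{Q''}=\Lambda^{-Q(1-\theta)}$ does not depend on $t$. By \eqref{eq:knorm},
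\[
\|k\|^2_{(\beta)}\lesssim\Lambda^{-t(bQ''+\gamma(2\beta-Q+b))}.
\]
Fix $\gamma>0$ so small that this exponent is negative.

Given $J$, choose small numbers $t_1>\dots>t_J>0$ decreasing so fast that the intervals
\[
I_m=\Big[1-\frac{2Q't_m}{1-\theta},\ 1-\frac{\gamma t_m}2\Big]
\]
are disjoint. Let $k_m$ be the kernel with $t=t_m$, and let $K=k_1+\dots+k_J$. For $\Lambda$ large, $K$ is supported in $B(1/4)$ and $\|K\|_{(\beta)}\le1$.

Next we bound $[K]_\theta$. Write $R=\Lambda^{-\rho}$. The contribution of $k_m$ to the integral in \eqref{eq:H} is always at most $2$. If $\rho$ lies to the left of $I_m$, it vanishes for large $\Lambda$, because of the support of $k_m$. If $\rho$ lies to the right of $I_m$, it is $O(\Lambda^{-\gamma t_m/2})$ by \eqref{eq:shift}. Hence $[K]_\theta\le3$ for large $\Lambda$.

By Lemma \ref{lem:block}(i), we have $|k_m|\ge c/V$ on a set of measure at least $cV$, with $c$ independent of $J$ and $\Lambda$. The supports of two different $k_m$ meet in measure $O((\min r)^{Q'}(\min\ell)^{Q''})$, which is $o(V)$ as $\Lambda\to\infty$. So $|K|\ge c/V$ on a set of measure at least $cJV/2$. Since $\psi_t*K\to K$ uniformly as $t\to0$, we get $\|T_K\|_{L^1\to L^{1,\infty}}\gtrsim J$. As $J$ is arbitrary, Lemma \ref{lem:baire} completes the proof.
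\end{proof}

\begin{remark}\label{rem:onesided}
On any graded group, take $j=s$ and $r=\ell$, so that $D=(\lambda r)^Q$. The argument for \eqref{eq:sand} gives $\|T_k(1+\RR)^{\beta/\nu}\|\lesssim\lambda^\beta(\lambda r)^{-Q/2}$. Lemmas \ref{lem:baire} and \ref{lem:power} hold, with the same proofs, when only the second term of \eqref{eq:F} is kept. Under that one-sided hypothesis, every $N<Q$ therefore fails.
\end{remark}

\begin{proof}[Proof of necessity in Theorem \ref{th:met}]
Theorem \ref{th:lower} covers everything except part (b) with $\theta=d_2/n$ and $N=n$. In that case $2\beta=d_2$ and $n(1-\theta)=d_1$.

Fix $a\ge1$ and an integer $J\ge a^{2+d_1}$. For large $\lambda$ let $r=\ell=(a\lambda)^{-(1-\theta)}$. For $1\le m\le J$ let $k_m=\psi_{1/\lambda}*k_m^\circ*\zeta_m$ be given by Lemma \ref{lem:block} with $\kappa=2^m\lambda$. Then $h_1=1/\lambda$, $h_n=2^{-m}r/\lambda$ and
\[
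\kappa^{2\beta}/D=\lambda^{-d_1}r^{-n}=a^{d_1}.
\]
By Lemma \ref{lem:block}(iii), the multipliers of the $\zeta_m$ satisfy $\sum_m|\Xi(2^{-m}r\tau/\lambda)|\lesssim1$. For any choice of signs, put
\[
K=aJ^{-1/2}\sum_m\pm k_m=\psi_{1/\lambda}*K'.
\]
By \eqref{eq:orth}, $\|K\|_{(\beta)}\lesssim aJ^{-1/2}a^{d_1/2}\le1$. By Plancherel's theorem in $u$,
\[
\|K'\|_2^2\lesssim a^2J^{-1}\sum_m\|k_m^\circ\|_2^2\lesssim a^2/V.
\]
The support of $K'$ has measure $O(V)$, so $\|K'\|_1\lesssim a$. Then \eqref{eq:shift} gives $[K]_\theta\lesssim1$.

Let $y$ be as in Lemma \ref{lem:block}(iv), and let $f=\psi_{c/\lambda}(y^{-1}\cdot)-\psi_{c/\lambda}$ for a small constant $c$. Then $\|f\|_{H^1}\lesssim1$. By (iv) and \eqref{eq:shift}, $\|f*k_m\|_1\ge2-O(c)\ge1$. The inequalities of Khintchine and Minkowski now provide signs for which
\[
\|f*K\|_1\gtrsim aJ^{-1/2}\Big(\sum_m\|f*k_m\|_1^2\Big)^{1/2}\ge a .
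\]
As $a$ is arbitrary, Lemma \ref{lem:baire} completes the proof.
\end{proof}

\subsection{Final Part: Exceptional groups}
\begin{lemma}\label{lem:exc}
Let $\g=\mathfrak v\oplus\cc$, where $\cc=[\mathfrak v,\mathfrak v]$ is central and possibly zero, and assume {\rm(E2)}. Put $d_1=\dim\mathfrak v$ and $d_2=\dim\cc$. Let $\psi\in C_c^\infty(G)$ be a probability density. For every large $M$ there is a finite measure $k_0$, supported where $|z|\lesssim M$ and $|u|\lesssim M^2$ in Euclidean norms, such that
\[
\|T_{k_0}\|\lesssim1,\qquad\|\psi*k_0*\psi\|_1\gtrsim M^{(d_1+2d_2)/2}.
\]
\end{lemma}

\begin{proof}
Let $d_0$ be the minimal dimension of the radical of $\tau([\cdot,\cdot])$ on $\mathfrak v$. The radicals of this dimension form a smooth vector bundle over an open cone in $\cc^*$. By (E2) and Sard's theorem, the natural map from this bundle to $\mathfrak v$ is a submersion at some point.

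So there are a cube $\mathcal W\subset\cc^*$, smooth orthonormal bases $v_1(\tau),\dots,v_{d_0}(\tau)$ of the radicals, and bounded intervals $I_1,\dots,I_{d_0}$ such that
\[
\Psi(\tau,t)=\sum_at_av_a(\tau)
\]
is a submersion near the closure of $\mathcal W\times\prod_aI_a$. The radicals do not change when $\tau$ is rescaled, so we may take $\mathcal W$ as close to $0$ as we wish.

Let $\Gamma=\mathcal W\cap M^{-2}\mathbb Z^{d_2}$, and let $A$ be a large constant. For $\tau\in\Gamma$ and integers $m_a\in MI_a$ put
\[
g=g_{\tau,m}=\exp(Am_1v_1(\tau))\cdots\exp(Am_{d_0}v_{d_0}(\tau)).
\]
Then $z_g=AM\Psi(\tau,m/M)$ and $|u_g|\lesssim M^2$. By \eqref{eq:RS} there are signs for which
\[
\sigma_\tau=M^{-d_0/2}\sum_m\pm\delta_{g_{\tau,m}}
\]
has convolution norm $O(1)$. Let $\chi\in C_c^\infty(\cc)$ equal $1$ on a large ball, and let $\chi_\tau$ be the central measure with density $e^{i\tau(u)}M^{-2d_2}\chi(u/M^2)$. Define
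\[
k_0=\sum_{\tau\in\Gamma}\varepsilon_\tau\,\sigma_\tau*\chi_\tau,\qquad\varepsilon_\tau=\pm1 .
\]
Since $\sum_{\tau\in\Gamma}|\widehat\chi(M^2(\tau'-\tau))|\lesssim1$ uniformly in $\tau'$, \eqref{eq:orth} gives $\|T_{k_0}\|\lesssim1$ for all choices of signs.

The probability density $\psi*\delta_g*\psi$ lives on the points $agb$ with $a,b\in\operatorname{supp}\psi$. For these,
\[
u_{agb}=u_g+u_a+u_b+\tfrac12[z_a,z_b]+\tfrac12[z_a-z_b,z_g].
\]
The last term is annihilated by $\tau$, because $z_g$ lies in the radical. So $|\tau(u_{agb}-u_g)|\le1$ if $\mathcal W$ is close enough to $0$. Since $\cos1>1/2$, for $|u|\le M^2$ we obtain
\[
|\psi*\delta_g*\psi*\chi_\tau|(z,u)\ge\tfrac12M^{-2d_2}p(z-z_g),\qquad p(z):=\int\psi*\psi(z,u')\,du'.
\]
For fixed $\tau$ and large $A$, these functions have disjoint supports as $m$ varies. Khintchine's inequality therefore gives signs $\varepsilon_\tau$ such that
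\[
\|\psi*k_0*\psi\|_1\gtrsim M^{-d_0/2}\int_{\mathfrak v}\mathcal N(z)^{1/2}dz,\qquad\mathcal N(z):=\sum_{\tau,m}p(z-z_{g_{\tau,m}})^2 .
\]

Counting the terms gives $\int\mathcal N\gtrsim M^{2d_2+d_0}$. To bound $\mathcal N$ pointwise, attach to each $(\tau,m/M)$ the cell centred there with sides $M^{-2}$ in $\tau$ and $M^{-1}$ in $t$. These cells are disjoint and have measure $M^{-2d_2-d_0}$. The cells contributing to $\mathcal N(z)$ are mapped by $\Psi$ into a ball of radius $O(1/M)$. As $\Psi$ is a submersion, their total measure is $O(M^{-d_1})$. Hence $\mathcal N\lesssim M^{2d_2+d_0-d_1}$, and
\[
\int\mathcal N^{1/2}\ge\|\mathcal N\|_\infty^{-1/2}\int\mathcal N\gtrsim M^{(2d_2+d_0+d_1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
By (E1) and \eqref{eq:double}, $\g'$ is central. Let $\mathfrak v_j$ be a complement of $\g'\cap\g_j$ in $\g_j$. Then $\g$ is the direct sum of the ideals $\mathfrak v_j\oplus[\mathfrak v_j,\mathfrak v_j]$, which have weights $j$ and $2j$. Stabilisers split along this sum, so each ideal satisfies (E2).

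Choose $\psi$ of product form. Apply Lemma \ref{lem:exc} to the $j$-th factor with $M^j$ in place of $M$, and take the tensor product. This gives a measure $k_0$ supported in $B(CM)$ with
\[
\|T_{k_0}\|\lesssim1,\qquad\|\psi*k_0*\psi\|_1\gtrsim M^{Q/2}.
\]
Left and right convolution by $k_0$ have the same norm on $L^2$. So $\|k_0*\psi\|_2\lesssim1$, and hence $\|k_0*\psi\|_1\lesssim M^{Q/2}$.

Finally put
\[
M=\lambda^{\theta-(1-\theta)\varepsilon},\qquad k=M^{-Q/2}(\psi*k_0*\psi)_{1/\lambda}.
\]
This kernel is supported in $B(C\lambda^{-(1-\theta)(1+\varepsilon)})$. By \eqref{eq:sand}, $\|k\|_{(\beta)}\lesssim\lambda^{N\theta/2}M^{-Q/2}$. Since $N<Q$, this is at most $\lambda^{-\varepsilon}$ when $\varepsilon$ is small. Lemma \ref{lem:power} now completes the proof.
\end{proof}

\end{document}
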